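\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\conc}{{}^\frown\!}
\newcommand{\rest}{{\restriction}}
\newcommand{\vtl}{\vartriangleleft}
\newcommand{\forces}{\Vdash}
\newcommand{\lh}{{\rm lh}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\Dl}{{\rm Dl}}
\newcommand{\st}{{\bf st}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\vare}{\varepsilon}
\newcommand{\diag}{\mathop{\triangle}}
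\newcommand{\name}[1]{\underset{\sim}{#1}}

\begin{document}

\title[When are $\lambda$--support iterations proper?]{When are
$\lambda$--support iterations of semi--purely proper forcing notions proper?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We weaken the semi--pure properness of Ros{\l}anowski and Shelah to
\emph{loose properness}. For every uncountable $\lambda=\lambda^{<\lambda}$
and every normal filter $D$ on $\lambda$, we show that all $\lambda$--support
iterations of forcing notions loosely proper over $D$ are $\lambda$--proper
if and only if the guessing principle $\Dl(D)$ holds. No guessing principle
is needed when the first iterand adds a subset of $\lambda$, because every
strategically $({<}\lambda)$--complete forcing which does so adds a diamond.
For the original notion of semi--pure properness, the iteration theorem
consistently fails at $\omega_1$ under CH.
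\end{abstract}

\maketitle

\section{Introduction}
Properness at an uncountable cardinal $\lambda$ is not preserved by
$\lambda$--support iterations. The obstacle was found by Shelah
\cite[Appendix]{Sh:f}, and Ros{\l}anowski \cite{Ro18} extracted from it an
iteration of length $\omega$ collapsing $\lambda^+$. Positive results
therefore require stronger properties of the iterands, and usually also an
assumption on $\lambda$. Kanamori \cite{Ka80} iterated $\lambda$--Sacks
forcing assuming $\diamondsuit_\lambda$ or inaccessibility. Ros{\l}anowski
and Shelah introduced \emph{$f$--semi--pure properness} over an indexing
sequence $\bar Y$ and a normal filter $D$. They proved
\cite[Theorem 2.7]{RoSh:942} that $\lambda$--support iterations of such
forcings are $\lambda$--proper, provided that $\lambda$ is strongly
inaccessible, the indexing sets have sizes at most $\kappa_\alpha$, and the
degrees of completeness $f(\alpha)$ of the pure orders satisfy
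$(\kappa_\alpha)^{|\alpha|}<f(\alpha)$. In \cite{RoSh:1001} they proved an
iteration theorem for a different property, assuming diamonds; see
\cite{Ro26} for recent applications. Mildenberger and Shelah showed that
$\Dl_\lambda$, a diamond with fewer than $\lambda$ guesses on each level,
suffices in Kanamori's theorem \cite{MdSh:1191}. Later \cite{MdSh:1259} they
removed even this assumption for the Sacks, Silver, Miller and Laver
forcings, by proving that these forcings add diamonds.

Here we determine how far the theorem of \cite{RoSh:942} extends. We work
with \emph{loose properness} (Definition \ref{loose}), which asks for no
completeness of pure orders, no bound on indexing sets and no incompatibility
of the conditions played. For any uncountable $\lambda=\lambda^{<\lambda}$
and any normal filter $D$ on $\lambda$ we prove the following.
\begin{itemize}
\item All $\lambda$--support iterations of forcings loosely proper over $D$
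are $\lambda$--proper \emph{if and only if} $\Dl(D)$ holds (Conclusion
\ref{equiv}). For inaccessible $\lambda$ the principle is trivially true, so
there all assumptions on $f$ and $\kappa_\alpha$ can be dropped.
\item Every strategically $({<}\lambda)$--complete forcing adding a subset of
$\lambda$ forces $\diamondsuit(S)$ for all stationary $S\subseteq\lambda$ of
the ground model (Theorem \ref{diamond}). Hence $\Dl(D)$ is not needed if the
first iterand adds a subset of $\lambda$ (Theorem \ref{main}).
\item It is consistent with CH that an $\omega$--step iteration of forcings
which are semi--purely proper in the exact sense of \cite{RoSh:942}, for
$\lambda=\omega_1$ and the club filter, collapses $\omega_2$ (Conclusion
\ref{literal}).
\end{itemize}

Several ideas are borrowed. The games and the plan of the fusion come from
\cite{RoSh:942}, and guessing inside a fusion goes back at least to
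\cite{Ka80,StKi80}. Letting an initial iterand supply the diamond, and
finding it by a Bernstein--type diagonalization, are ideas of
\cite{MdSh:1259}. What is new in Theorem \ref{diamond} is a way of counting
that needs neither approachability nor any structure of the forcing. Our
counterexample uses Shelah's uniformization forcings and his device of
$\omega$ successive codings \cite{Sh:f,Ro18}. The consistency proof follows
the method of finite trees of conditions used by Shelah for the failure of
the weak diamond with three colours \cite{Sh:98}.

The iteration theorem is proved in the second section. The third section
presents the forcings showing that its hypothesis is necessary, and the
fourth deals with countable indexing sets.

\subsection{Notation}
\begin{enumerate}
\item Throughout, $\lambda$ is a regular uncountable cardinal with
$\lambda^{<\lambda}=\lambda$, and $D$ is a normal filter on $\lambda$ (so it
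is proper and contains all clubs). The family of $D$--positive sets is $D^+$.
In an extension $\bV[G]$, we write $D[G]$ for the family of sets including a
diagonal intersection of $\lambda$ members of $D$.
\item $\Dl(D)$ says that there are sets $\cA_\delta\subseteq{}^\delta2$ with
$|\cA_\delta|<\lambda$ such that
$\{\delta<\lambda:x\rest\delta\in\cA_\delta\}\in D^+$ for all
$x\in{}^\lambda2$. If we can also have $|\cA_\delta|\leq1$, then
$\diamondsuit(D)$ holds.
\item Stronger conditions are larger, and open sets are closed upwards. In an
iteration $\langle\bbP_\xi,\name{\bbQ}_\xi:\xi<\gamma\rangle$, the generic
filters on $\bbP_\xi$ and $\bbQ_\xi$ are $G_\xi$ and $G(\xi)$. In
$\lambda$--support iterations the supports have size at most $\lambda$.
Inside proofs we omit the tildes under names.
\item A \emph{suitable model} is $N\prec(\cH(\chi),\in,<^*_\chi)$ with
$|N|=\lambda$ and ${}^{<\lambda}N\subseteq N$. Here $\chi$ is large and
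regular, and $<^*_\chi$ is a well ordering.
\end{enumerate}

\subsection{Background on iterations}
In the \emph{completeness game} on $\bbP$, at stage $i<\lambda$ Incomplete
plays an upper bound of the earlier moves and Complete extends it. The
forcing is \emph{strategically $({<}\lambda)$--complete} if Complete has a
strategy making every play last $\lambda$ stages. We always take the strategy
to be \emph{regular}: it answers with the weakest condition as long as
Incomplete plays it.

A condition $q$ is \emph{$(N,\bbP)$--generic} if $O\cap N$ is predense above
$q$ for each dense open $O\in N$. The forcing is \emph{$\lambda$--proper} if,
for all suitable $N$ containing some fixed parameter, every $p\in N\cap\bbP$
has an $(N,\bbP)$--generic extension. It is enough to know this for the cones
above a dense set of conditions.

We use the following standard facts; see \cite[Section A.1]{RoSh:777},
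\cite[Sections 1, 2]{RoSh:1001} and \cite[Section 5]{Ba83}.
\begin{enumerate}
\item[(F1)] Strategic $({<}\lambda)$--completeness is preserved by
$\lambda$--support iterations. It implies that fewer than $\lambda$ dense
open sets have dense intersection, and that $D[G]$ is a normal filter.
\item[(F2)] A condition $p$ of an iteration is in the generic filter if and
only if $p(\xi)[G_\xi]\in G(\xi)$ for all $\xi$.
\item[(F3)] After $\lambda$--proper forcing, each set of at most $\lambda$
ordinals is covered by a ground model set of size $\lambda$. In particular
$\lambda^+$ is preserved.
\item[(F4)] Consider a $\lambda$--support iteration of strategically
$({<}\lambda)$--complete forcings with $\bbP_\xi$ $\lambda$--proper. Then
$\bbP_\gamma/G_\xi$ is equivalent to the $\lambda$--support iteration of the
remaining iterands in $\bV[G_\xi]$. If this quotient is forced to be
$\lambda$--proper, then $\bbP_\gamma$ is $\lambda$--proper.
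\end{enumerate}

\section{Loose properness and iterations}

\begin{definition}\label{loose}
Let $\bbQ$ be a forcing notion and $p\in\bbQ$.
\begin{enumerate}
\item At stage $\delta<\lambda$ of the \emph{main game for $p$}, Generic
chooses possibly empty sets $X_{\delta,\eta}\subseteq\bbQ$ for
$\eta\in{}^\delta\lambda$. Antigeneric then picks $q_{\delta,\eta}\in
X_{\delta,\eta}$ from each non-empty one. Generic wins if, for some $p^*\geq
p$, the player COM has a winning strategy in the following game.
\item At stage $\alpha<\lambda$ of the \emph{auxiliary game}, COM chooses
$r_\alpha\in\bbQ$, $A_\alpha\in D$ and $\eta_\alpha\in{}^\alpha\lambda$, and
INC chooses $r'_\alpha$. The rules are $r_0=p^*$, and $r_\alpha\leq
r'_\alpha\leq r_\beta$, $\eta_\alpha\vtl\eta_\beta$ for $\alpha<\beta$. COM
wins if the play lasts $\lambda$ stages and
\begin{enumerate}
\item[$(\odot)$] $r_\delta\in X_{\delta,\eta_\delta}$ and
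$q_{\delta,\eta_\delta}\leq r_\delta$ for every limit
$\delta\in\diag_{\alpha<\lambda}A_\alpha$.
\end{enumerate}
\item $\bbQ$ is \emph{loosely proper over $D$} if it is strategically
$({<}\lambda)$--complete and Generic has a winning strategy for every $p$. It
is \emph{openly proper over $D$} if, moreover, she can win using only open
sets $X_{\delta,\eta}$.
\end{enumerate}
For an iterand $\name{\bbQ}_\xi$, ``over $D$'' means over $D[G_\xi]$ in
$\bV[G_\xi]$.
\end{definition}

For comparison we recall $f$--semi--pure properness over $\bar Y,D$
\cite[Definitions 2.1, 2.3]{RoSh:942}. The forcing is strategically
$({<}\lambda)$--complete and carries preorders
${\leq^\delta_\pr}\subseteq{\leq}$, strategically $({\leq}\kappa)$--complete
for infinite $\kappa<f(\delta)$. The indexing sets
$Y_\delta\subseteq{}^\delta\lambda$ are non-empty and of size less than
$\lambda$. Generic plays pairwise incompatible conditions $p_{\delta,\eta}$
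for $\eta\in Y_\delta$, and Antigeneric answers with
$q_{\delta,\eta}\geq^\delta_\pr p_{\delta,\eta}$. In the auxiliary game the
sets $A_\alpha$ decrease, and $(\odot)$ demands that $\eta_\delta\in
Y_\delta$ and $q_{\delta,\eta_\delta}\leq^\delta_\pr r_\delta$.

We keep the name \emph{semi--purely proper} also when $|Y_\delta|=\lambda$.
This is natural for accessible $\lambda$, since the indexing sets used in
\cite[Proposition 3.6]{RoSh:942} for tree forcings are ${}^\delta\delta$.

\begin{observation}\label{obs}
\begin{enumerate}
\item A forcing which is $f$--semi--purely proper over $\bar Y,D$, for any
$f$ and $\bar Y$, is loosely proper over $D$.
\item Loose properness is inherited by the cone above a condition.
\item Loose properness is preserved when $\leq$ is replaced by the separative
preorder: $p\leq^*q$ iff $q\forces p\in G$. Making this change in all
iterands does not affect the $\lambda$--properness of the limit.
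\end{enumerate}
\end{observation}

\begin{proof}
(1) Let $X_{\delta,\eta}=\{q:p_{\delta,\eta}\leq^\delta_\pr q\}$ for $\eta\in
Y_\delta$, and $X_{\delta,\eta}=\emptyset$ otherwise.

(2) Generic intersects her sets with the cone. When this makes a set empty,
she imagines an arbitrary answer.

(3) Suppose that Complete or COM receives a move which is only $\leq^*$--above
the earlier conditions. By (F1) it has an extension which, for each earlier
condition, is above it or incompatible with it. This extension is
$\leq$--above all of them, and she feeds it to her old strategy. By (F2) and
induction, the new order of the iteration is the separative preorder of the
old one.
\end{proof}

Given a suitable $N$ and a forcing in $N$, we let $\langle
O_\alpha:\alpha<\lambda\rangle$ list its dense open subsets from $N$. We put
$O^\delta=\bigcap_{\alpha<\delta}O_\alpha$, and note that $O^\delta\in N$.

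\begin{proposition}\label{one}
A forcing notion loosely proper over $D$ is $\lambda$--proper.
\end{proposition}

\begin{proof}
Let $N$ be suitable with $\bbQ,D,p\in N$, and let Generic follow a winning
strategy from $N$. Antigeneric plays the $<^*_\chi$--first answer such that
$q_{\delta,\eta}\in O^\delta$ whenever $X_{\delta,\eta}\cap
O^\delta\neq\emptyset$. All moves are in $N$, and hence so are all
$q_{\delta,\eta}$. Let $p^*\geq p$ witness Generic's win and let $q'\geq
p^*$. Against COM's winning strategy, let INC play $r'_0\geq q'$ and
$r'_\alpha\in O_\alpha$. For limit $\delta\in\diag_\alpha A_\alpha$ we have
$r_\delta\in X_{\delta,\eta_\delta}\cap O^\delta$. So
$q_{\delta,\eta_\delta}\in O^\delta\cap N$, and this condition is compatible
with $q'$. As $\delta$ can be arbitrarily large, $p^*$ is
$(N,\bbQ)$--generic.
\end{proof}

\begin{lemma}\label{open}
If $\bbQ$ is separative, loosely proper over $D$ and adds no subset of
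$\lambda$, then it is openly proper over $D$.
\end{lemma}

\begin{proof}
By Proposition \ref{one} and (F3), $\bbQ$ adds no $\lambda$--sequence of
ordinals. So any $\lambda$ dense open sets have dense intersection.

When her old strategy gives $X_{\delta,\eta}$, Generic plays the open set
\[U_{\delta,\eta}=\{s\in\bbQ:\text{every }s'\geq s\text{ has an extension in
}X_{\delta,\eta}\}.\]
Given an answer $s_{\delta,\eta}\in U_{\delta,\eta}$, she feeds her old
strategy some $q_{\delta,\eta}\in X_{\delta,\eta}$ above $s_{\delta,\eta}$.
If only $U_{\delta,\eta}$ is empty, she uses any member of $X_{\delta,\eta}$.
Let $p^*$ witness her win in the old game.

The set of conditions which belong to $U_{\delta,\eta}$ or have no extension
in $X_{\delta,\eta}$ is dense and open. Choose $p^{**}\geq p^*$ in all these
$\lambda$ sets. Starting from $p^{**}$, COM can follow her old strategy,
since INC's first move is above $p^*$. If $\delta$ is as in $(\odot)$, then
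$p^{**}\leq r_\delta\in X_{\delta,\eta_\delta}$. Hence $p^{**}$ and
$r_\delta$ belong to $U_{\delta,\eta_\delta}$, and
$s_{\delta,\eta_\delta}\leq q_{\delta,\eta_\delta}\leq r_\delta$.
\end{proof}

\begin{lemma}\label{fusion}
Let $\langle\bbP_\xi,\name{\bbQ}_\xi:\xi<\gamma\rangle$ be a
$\lambda$--support iteration. Assume that either
\begin{enumerate}
\item[(I)] $\diamondsuit(D)$ holds and the iterands are loosely proper over
$D$, or
\item[(II)] $\Dl(D)$ holds and the iterands are openly proper over $D$.
\end{enumerate}
Then $\bbP_\gamma$ is $\lambda$--proper.
\end{lemma}

\begin{proof}
We may assume $\gamma>0$. Let $N$ be a suitable model containing the
iteration and $D$, and let $p\in N\cap\bbP_\gamma$. Write
$N\cap\gamma=\{\xi_i:i<\lambda\}$, allowing repetitions, and put
$w_\delta=\{\xi_i:i<\delta\}$.

A function $x:N\cap\gamma\to{}^\lambda\lambda$ can be coded by a member of
${}^\lambda2$ so that, for club many $\delta$, the first $\delta$ digits
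determine $\langle x(\xi)\rest\delta:\xi\in w_\delta\rangle$. Hence there are
sets $T_\delta$ of functions from $w_\delta$ to ${}^\delta\lambda$ such that
\begin{enumerate}
\item[$(*)$] $\{\delta:\langle x(\xi)\rest\delta:\xi\in w_\delta\rangle\in
T_\delta\}\in D^+$ for every $x:N\cap\gamma\to{}^\lambda\lambda$.
\end{enumerate}
Here $|T_\delta|\leq1$ in case (I) and $|T_\delta|<\lambda$ in case (II).
Note that $w_\delta,T_\delta\in N$. Let $\st_\xi$ be the $<^*_\chi$--first
name for a regular winning strategy of Complete in $\bbQ_\xi$.

By induction on $\delta<\lambda$ we choose the following objects. We always
take the $<^*_\chi$--first ones, so each stage of the construction belongs to
$N$.
\begin{enumerate}
\item[(A)] For $\xi\in\gamma\setminus w_\delta$, we choose $\bbP_\xi$--names
$s_\delta(\xi),p_\delta(\xi)$, trivial for all but at most $\lambda$ many
$\xi$. It is forced that $p(\xi)\leq s_0(\xi)$ and that $\langle
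s_\alpha(\xi),p_\alpha(\xi):\alpha\leq\delta\rangle$ is a partial play of the
completeness game according to $\st_\xi$.
\item[(B)] For $\xi\in w_\delta$, we choose $\bbP_\xi$--names
$X^\xi_{\delta,\eta},q^\xi_{\delta,\eta}$ for stage $\delta$ of a play of the
main game in $\bbQ_\xi$. If $\xi\in w_{\beta+1}\setminus w_\beta$, this is
the game for $p_\beta(\xi)$, and Antigeneric's moves at stages $\leq\beta$
are filled in arbitrarily. Generic follows a fixed winning strategy, which in
case (II) uses open sets.
\end{enumerate}
At stage $\delta$, the sets $X^\xi_{\delta,\eta}$ are given by Generic's
strategies. For $\xi\notin w_\delta$ let $b(\xi)$ name an upper bound of
$p(\xi)$ and the $p_\alpha(\xi)$, $\alpha<\delta$, trivial if all of these
are. It remains to choose $q^\xi_{\delta,\eta}$ and $s_\delta(\xi)\geq
b(\xi)$; then $p_\delta(\xi)$ is given by $\st_\xi$.

\begin{claim}\label{implant}
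These names can be chosen so that the following holds. Suppose $t\in
T_\delta$, $r\in O^\delta$ and
\begin{enumerate}
\item[(i)] $r\rest\xi\forces$ ``$r(\xi)\in X^\xi_{\delta,t(\xi)}$ and
$q^\xi_{\delta,t(\xi)}\leq r(\xi)$'' for $\xi\in w_\delta$,
\item[(ii)] $r\rest\xi\forces s_\delta(\xi)\leq r(\xi)$ for $\xi\notin
w_\delta$.
\end{enumerate}
Then $v\leq r$ for some $v\in O^\delta\cap N$.
\end{claim}

\begin{proof}[Proof of the Claim]
Start with provisional values: $q^\xi_{\delta,\eta}$ is any member of
$X^\xi_{\delta,\eta}$ (if there is one), and $s_\delta(\xi)=b(\xi)$. The
\emph{$t$--value at $\xi$} is the current $q^\xi_{\delta,t(\xi)}$ if $\xi\in
w_\delta$, and the current $s_\delta(\xi)$ otherwise. To \emph{implant} a
condition $v$ along $t$ means to replace the $t$--value at each $\xi$ by the
name for
\begin{center}
``$v(\xi)$ if $v\rest\xi\in G_\xi$, and the old value otherwise''.
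\end{center}
Suppose $v$ has been implanted along $t$, and each $r\rest\xi$ forces
$r(\xi)$ to be above the resulting $t$--value at $\xi$. Then $v\rest\xi\leq
r\rest\xi$ by induction on $\xi$, and so $v\leq r$.

In case (I), let $T_\delta=\{t\}$. Call $v\in O^\delta$ \emph{admissible} if
$v\rest\xi$ forces $v(\xi)\in X^\xi_{\delta,t(\xi)}$ for $\xi\in w_\delta$,
and forces $b(\xi)\leq v(\xi)$ for the other $\xi$. If there is an admissible
$v$, implant the first one, which is in $N$. The resulting values are legal.
Any $r$ as in the claim is itself admissible, so such a $v$ was implanted,
and $v\leq r$.

In case (II), list $T_\delta=\{t_j:j<\mu\}$ with $\mu<\lambda$, and proceed
in $\mu$ steps. At step $j$, call $v\in O^\delta$ admissible if each
$v\rest\xi$ forces that the current $t_j$--value at $\xi$ is defined and is
$\leq v(\xi)$. Implant the first admissible $v$ along $t_j$, if there is one.
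Then replace every value by the answer of $\st_\xi$, keeping a separate play
for each $q^\xi_{\delta,\eta}$ and each $s_\delta(\xi)$. At limit steps and
at the end take upper bounds, trivial when possible. The values only
increase, so they stay in the open sets $X^\xi_{\delta,\eta}$. Supports keep
size at most $\lambda$ by regularity of the strategies. If $r$ is as in the
claim for $t_j$, then it was admissible at step $j$. So some $v\in
O^\delta\cap N$ was implanted along $t_j$, and $v\leq r$.
\end{proof}

When the construction is over, let $q(\xi)$, for $\xi\in N\cap\gamma$, name a
condition $p^*$ witnessing Generic's win in the play from (B). This defines
$q\geq p$ with support $N\cap\gamma$. The support of $s_\delta$ is included
in $N$. So by (A), every $r\geq q$ satisfies (ii) of the claim for every
$\delta$.

We show that $q$ is $(N,\bbP_\gamma)$--generic. Let $q'\geq q$ and
$\alpha^*<\lambda$. We build conditions $r_\alpha\leq v_\alpha\leq
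r'_\alpha\leq r_\beta$, for $\alpha<\beta<\lambda$, with $r_0=q$ and $v_0\geq
q'$, as follows.
\begin{itemize}
\item For $\xi\in N\cap\gamma$, the condition $r_\alpha\rest\xi$ forces that
$(r_\alpha(\xi),A^\xi_\alpha,\eta^\xi_\alpha)$ is the move of COM's winning
strategy against $\langle r'_\beta(\xi):\beta<\alpha\rangle$ in the auxiliary
game. We fix names $A^{\xi,i}_\alpha$ for members of $D$ with
$\diag_{i<\lambda}A^{\xi,i}_\alpha\subseteq A^\xi_\alpha$.
\item For $\xi\notin N$, $r_\alpha(\xi)$ is an upper bound of the earlier
$r'_\beta(\xi)$, trivial if possible.
\item $v_\alpha\in O_\alpha$ decides $\eta^\xi_\alpha$ and $A^{\xi,i}_\beta$
for all $\xi\in w_\alpha$ and $i,\beta\leq\alpha$. This is possible by (F1).
\item $r'_\alpha(\xi)=v_\alpha(\xi)$ for $\xi\in N$. For $\xi\notin N$,
$r'_\alpha(\xi)$ is the answer of $\st_\xi$ to $\langle
v_\beta(\xi):\beta\leq\alpha\rangle$.
\end{itemize}
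At a limit $\alpha$, the condition $r_\alpha$ is defined by recursion on
$\xi$: being above all $r'_\beta\rest\xi$, the condition $r_\alpha\rest\xi$
forces that the play at $\xi$ has followed the relevant strategy.

Let $x(\xi)\in{}^\lambda\lambda$ be the union of the values decided for the
$\eta^\xi_\alpha$. Let $B_\alpha\in D$ be the intersection of the members of
$D$ decided at stage $\alpha$. By $(*)$ there is a limit $\delta>\alpha^*$ in
$\diag_\alpha B_\alpha$ such that $t=\langle x(\xi)\rest\delta:\xi\in
w_\delta\rangle\in T_\delta$. For $\xi\in w_\delta$, the condition
$r_\delta\rest\xi$ forces $\eta^\xi_\delta=t(\xi)$ and
$\delta\in\bigcap_{\beta<\delta}A^\xi_\beta$. As COM's strategy is winning,
$(\odot)$ gives (i) of the claim for $r_\delta$. Also $r_\delta\in O^\delta$.
So some member of $O^\delta\cap N\subseteq O_{\alpha^*}\cap N$ is below
$r_\delta$, and hence compatible with $q'$.
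\end{proof}

\begin{theorem}\label{diamond}
There is a function $\Phi:{}^{<\lambda}2\to{}^{<\lambda}2$ with the following
property. If $\bbP$ is strategically $({<}\lambda)$--complete,
$\forces\name{\tau}\in{}^\lambda2\setminus\bV$, and $D$ is any normal filter
on $\lambda$, then
\[\forces\text{``}\langle\Phi(\name{\tau}\rest\delta):\delta<\lambda\rangle
\text{ witnesses }\diamondsuit(D[G])\text{''}.\]
In particular, $\bbP$ forces $\diamondsuit(S)$ for every stationary
$S\subseteq\lambda$ from $\bV$.
\end{theorem}

\begin{proof}
Enumerate ${}^{<\lambda}2=\{a_i:i<\lambda\}$ without repetitions, and fix a
bijection $\pi:\lambda^3\to\lambda$. For limit $\delta<\lambda$ put
\[H_\delta=\{a_i:i<\delta\},\qquad B_\delta=\{b\in{}^\delta2:
(\forall\alpha<\delta)(b\rest\alpha\in H_\delta)\}.\]
A sequence $E\in{}^{\leq\lambda}2$ codes the relation
$\{(a_i,a_j,a_k):E(\pi(i,j,k))=1\}$. Call $E\in B_\delta$ \emph{good} if
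\begin{itemize}
\item it codes the graph of a function $s\mapsto(\nu_s,x_s)$ defined on
$H_\delta$,
\item for each $b\in B_\delta$, both
$\nu^E(b)=\bigcup_{\alpha<\delta}\nu_{b\rest\alpha}$ and
$x^E(b)=\bigcup_{\alpha<\delta}x_{b\rest\alpha}$ belong to ${}^\delta2$, and
\item $\nu^E$ is one-to-one on $B_\delta$.
\end{itemize}
There are at most $|B_\delta|$ good codes, and each $\nu^E$ takes
$|B_\delta|$ values. Going through the good codes in order type at most
$|B_\delta|$, we can therefore choose $b_E\in B_\delta$ so that the sequences
$\nu^E(b_E)$ are pairwise distinct. Put $\Phi(\nu^E(b_E))=x^E(b_E)$, and let
$\Phi$ be the identity elsewhere.

Let $p\in\bbP$, let $x$ name a member of ${}^\lambda2$, and let $A^\alpha$
(for $\alpha<\lambda$) name members of $D$. By recursion on
$s\in{}^{<\lambda}2$, choose $p_s\geq p$, $\nu_s,x_s\in{}^{<\lambda}2$ and
$A_s\in D$ so that:
\begin{itemize}
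\item along each branch, the $p_s$ are the answers of Complete's winning
strategy in a play of the completeness game,
\item $p_s\forces$ ``$\nu_s\vtl\tau$, $x\rest\lh(s)=x_s$ and
$A^{\lh(s)}=A_s$'',
\item $\lh(\nu_s)\geq\lh(s)$, and the $\nu_s$ increase along branches,
\item $\nu_{s\conc\langle0\rangle}$ and $\nu_{s\conc\langle1\rangle}$ are
incomparable.
\end{itemize}
The last demand can be met because $\tau$ is forced to be new while its
proper initial segments are not.

Let $E\in{}^\lambda2$ code the function $s\mapsto(\nu_s,x_s)$. For club many
limit $\delta$ we have $\pi[\delta^3]=\delta$,
$H_\delta\subseteq{}^{<\delta}2$, $E\rest\delta\in B_\delta$, and
$\nu_s,x_s\in H_\delta$ for all $s\in H_\delta$. For such $\delta$ the code
$E\rest\delta$ is good. Choose such a $\delta$ in $\diag_{i<\lambda}A_{a_i}$,
and let $b=b_{E\rest\delta}$. Then $p_b$ forces that
$\tau\rest\delta=\nu^{E\rest\delta}(b)$, and hence that
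$x\rest\delta=x^{E\rest\delta}(b)=\Phi(\tau\rest\delta)$. As every
$b\rest\alpha$ with $\alpha<\delta$ lies in $H_\delta$, it also forces
$\delta\in\diag_\alpha A^\alpha$. This proves the first assertion. For the
second, let $D$ be generated by the clubs and $S$.
\end{proof}

\begin{theorem}\label{main}
Let $\langle\bbP_\xi,\name{\bbQ}_\xi:\xi<\gamma\rangle$ be a
$\lambda$--support iteration of forcing notions loosely proper over $D$.
Assume that $\Dl(D)$ holds, or that $\bbQ_0$ is forced to add a new subset of
$\lambda$. Then $\bbP_\gamma$ is $\lambda$--proper.
\end{theorem}

\begin{proof}
By Observation \ref{obs}(3) we may assume that the iterands are separative.
Given a condition, let $\zeta\leq\gamma$ be least such that some extension
$p$ of it forces that $\bV[G_\zeta]$ contains a new subset of $\lambda$. If
there is no such ordinal, let $\zeta=\gamma$ and let $p$ be the given
condition. It suffices to show that the cone above $p$ is $\lambda$--proper.
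This cone is equivalent to the iteration of the cones above the $p(\xi)$. So
by Observation \ref{obs}(2) we may assume that $p$ is trivial.

First we check that $\bbP_\zeta$ is $\lambda$--proper. If $\bbQ_0$ adds a
subset of $\lambda$, then $\zeta=1$ and Proposition \ref{one} applies.
Otherwise $\Dl(D)$ holds. For $\xi+1<\zeta$ the iterand $\bbQ_\xi$ adds no
subset of $\lambda$, so it is openly proper by Lemma \ref{open}. If $\zeta$
is a limit ordinal, we apply Lemma \ref{fusion}(II) to $\bbP_\zeta$. If
$\zeta=\xi+1$, we apply it to $\bbP_\xi$, and then use Proposition \ref{one}
and (F4).

If $\zeta<\gamma$, then $\diamondsuit(D[G_\zeta])$ holds in $\bV[G_\zeta]$ by
Theorem \ref{diamond}. In later models $D[G_\zeta]$ and $D$ generate the same
normal filter. So Lemma \ref{fusion}(I) applies in $\bV[G_\zeta]$ to the rest
of the iteration, and (F4) completes the proof.
\end{proof}

\section{The collapsing forcings}
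We now show that the assumption $\Dl(D)$ cannot be weakened. The iterands
will uniformize colourings of ladders on $\lambda^+$, but only colourings
whose values can be predicted from their past.

\begin{definition}
A \emph{predictor} is a pair $(\bar Y,F)$, where $\emptyset\neq
Y_\delta\subseteq{}^\delta\lambda$ for $\delta<\lambda$ and
$F:\bigcup_\delta Y_\delta\to\lambda$. A function $z\in{}^\lambda\lambda$ is
\emph{predicted} if
\[\{\delta<\lambda:z\rest\delta\in Y_\delta\text{ and
}z(\delta)=F(z\rest\delta)\}\in D.\]
The predictor is \emph{evasive} if, whenever
$\cA_\delta\subseteq{}^\omega\lambda$ and $|\cA_\delta|<\lambda$ for
$\delta<\lambda$, there are predicted functions $z_k$ (for $k<\omega$) such
that $\langle z_k(\delta):k<\omega\rangle\notin\cA_\delta$ for club many
$\delta$.
\end{definition}

\begin{lemma}\label{evasive}
If $\Dl(D)$ fails, then there is an evasive predictor with
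$Y_\delta={}^\delta\lambda$.
\end{lemma}

\begin{proof}
Fix an injection $\iota:{}^{<\lambda}2\to\lambda$. For $\eta$ of limit length
$\delta$, let
$F(\eta)=\iota(\langle\min(\eta(\alpha+1),1):\alpha<\delta\rangle)$. Let $F$
be $0$ elsewhere. Given the sets $\cA_\delta$, put
$R_\delta=\{y(0):y\in\cA_\delta\}$. Since $\Dl(D)$ fails, there is
$x\in{}^\lambda2$ with $\{\delta:\iota(x\rest\delta)\notin R_\delta\}\in D$.
Let $z(0)=0$ and $z(\alpha+1)=x(\alpha)$. For limit $\delta$ choose
$z(\delta)\notin R_\delta$, taking $z(\delta)=\iota(x\rest\delta)$ whenever
possible. Then $z$ is predicted, and we can let $z_k=z$ for all $k$.
\end{proof}

Let $S=\{\beta<\lambda^+:\cf(\beta)=\lambda\}$. For $\beta\in S$ fix an
increasing continuous cofinal function $\ell_\beta:\lambda\to\beta$.

\begin{definition}
Let $\bar z=\langle z_\beta:\beta\in S\rangle\subseteq{}^\lambda\lambda$. We
define a forcing notion $\bbQ(\bar z)$.

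\noindent{\bf A condition} is a function $h:\alpha\to\lambda$, with
$\alpha<\lambda^+$, such that for every $\beta\in S\cap(\alpha+1)$ we have
$h(\ell_\beta(\delta))=z_\beta(\delta)$ for club many $\delta<\lambda$.

\noindent{\bf The order} is inclusion.
\end{definition}

\begin{proposition}\label{unif}
\begin{enumerate}
\item $\bbQ(\bar z)$ is $({<}\lambda)$--complete. Every condition $h$ has an
extension with any prescribed domain $\alpha\in[\dom(h),\lambda^+)$.
\item Suppose all $z_\beta$ are predicted by $(\bar Y,F)$. Then $\bbQ(\bar
z)$ is semi--purely proper over $\bar Y,D$, with $f\equiv\lambda$ and all
pure orders equal to $\leq$. It adds no $\lambda$--sequence of ordinals.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The union of a chain of length less than $\lambda$ is a condition, and
any value may be appended to a condition. The second assertion follows by
induction on $\alpha$, simultaneously for all $h$. For $\alpha\in S$, build a
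continuous chain with domains $\ell_\alpha(\delta)$, for all large $\delta$,
putting the value $z_\alpha(\delta)$ at $\ell_\alpha(\delta)$.

(2) In the main game for $p$, Generic builds an increasing continuous
sequence $\langle\beta_\delta:\delta<\lambda\rangle$ below $\lambda^+$. She
also builds conditions $h_\eta$ with domain $\beta_{\lh(\eta)}$, for
$\eta\in{}^{<\lambda}\lambda$. She starts with $h_{\langle\rangle}=p$ and
takes unions at limits. At stage $\delta$ she plays
$p_{\delta,\eta}=h_\eta\conc\langle F(\eta)\rangle$ for $\eta\in Y_\delta$.
After Antigeneric's answer, she picks $\beta_{\delta+1}$ above the domains of
the at most $\lambda$ conditions $q_{\delta,\eta}$. She then chooses
$h_{\eta\conc\langle i\rangle}\supseteq h_\eta\conc\langle i\rangle$ so that
it extends $q_{\delta,\eta}$ whenever $\eta\in Y_\delta$ and $i=F(\eta)$.
Since $h_\eta(\beta_\alpha)=\eta(\alpha)$ for $\alpha<\lh(\eta)$, the
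conditions she plays at one stage are pairwise incompatible.

Let $\beta=\sup_\delta\beta_\delta\in S$ and $p^*=\bigcup_\delta
h_{z_\beta\rest\delta}$. Then $p^*(\beta_\delta)=z_\beta(\delta)$ for all
$\delta$, and $\beta_\delta=\ell_\beta(\delta)$ on a club. So $p^*$ is a
condition. Let $A\in D$ witness that $z_\beta$ is predicted. For $\delta\in
A$ we have $q_{\delta,z_\beta\rest\delta}\leq p^*$. Thus COM wins by playing
unions of the earlier conditions, $A_\alpha=A$ and
$\eta_\alpha=z_\beta\rest\alpha$.

Finally, let $\tau$ name a $\lambda$--sequence of ordinals. If Antigeneric
makes each $q_{\delta,\eta}$ decide $\tau\rest\delta$, then $p^*$ decides
$\tau$.
\end{proof}

\begin{theorem}\label{collapse}
Let $(\bar Y,F)$ be an evasive predictor. There is a full support iteration
$\langle\bbP_n,\name{\bbQ}_n:n<\omega\rangle$ of forcings of the form
$\bbQ(\bar z)$, with all $z_\beta$ predicted, such that $\bbP_\omega$
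collapses $\lambda^+$.
\end{theorem}

\begin{proof}
Below, $\lambda^+$ and $S$ are those of $\bV$. By Proposition \ref{unif}, no
$\bbP_n$ will add $\lambda$--sequences of ordinals. So $\lambda^+$, $S$, $D$
and evasiveness are unchanged in each $\bV[G_n]$. The $n$th iterand will be
$\bbQ(\bar z^n)$, and $h_n:\lambda^+\to\lambda$ will be its generic function.

In $\bV$ fix an injection $\pi:{}^\omega\lambda\to\lambda$ and surjections
$e_\alpha:\lambda\to\alpha+1$ for $\alpha<\lambda^+$. For $\beta\in S$ let
$M_{\beta,\delta}=e_\beta[\delta]\cap\beta$. These sets increase continuously
with $\delta$, and their union is $\beta$. Let all $z^0_\beta$ be any one
predicted function.

Suppose we are in $\bV[G_{n+1}]$, and clubs $C^m_\beta\subseteq\lambda$ have
been chosen for $m<n$ and $\beta\in S$. Call $M\in[\lambda^+]^{<\lambda}$
\emph{$n$--closed} if $\delta=M\cap\lambda$ is a limit ordinal and every
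$\alpha\in M$ satisfies:
\begin{enumerate}
\item[(a)] $e_\alpha[\delta]=M\cap(\alpha+1)$,
\item[(b)] $h_0(\alpha+i+1)<\delta$ for all $i<\delta$,
\item[(c)] if $\alpha\notin S$, then each ordinal below $\alpha$ is $\leq$
some member of $M\cap\alpha$,
\item[(d)] if $\alpha\in S$, then $\min(C^m_\alpha)<\delta$ for all $m<n$.
\end{enumerate}
For $\beta\in S$ choose a club $C^n_\beta$ of limit ordinals, included in all
earlier $C^m_\beta$, such that for $\delta\in C^n_\beta$:
\begin{enumerate}
\item[$(*)_1$] $h_n(\ell_\beta(\delta))=z^n_\beta(\delta)$,
\item[$(*)_2$] $M_{\beta,\delta}$ is $n$--closed,
$M_{\beta,\delta}\cap\lambda=\delta$, $\ell_\beta[\delta]\subseteq
M_{\beta,\delta}$ and $\sup(M_{\beta,\delta})=\ell_\beta(\delta)$.
\end{enumerate}
Write $m(n,k)=2^n(2k+1)$. Note that $m(n,k)>n$, and that each positive
integer has exactly one such representation. Apply evasiveness to the sets
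\[\cA_\delta=\big\{\langle y(m(n,k)):k<\omega\rangle:y\in{}^\omega\lambda,\
\pi(y)<\min(C^n_\beta\setminus(\delta+1))\big\}.\]
This gives predicted functions $z^{m(n,k)}_\beta$, for $k<\omega$, and a club
on which the sequence of their values avoids $\cA_\delta$. We require
$C^{n+1}_\beta$ to be included in this club. The iteration is now defined.

Work in $\bV[G_\omega]$. As $\bbP_\omega$ is $({<}\lambda)$--complete,
$\lambda$ is still regular and ${}^\omega\lambda$ is unchanged. Put
$C_\beta=\bigcap_nC^n_\beta$, and $\bar h(a)=\langle h_n(a):n<\omega\rangle$
for $a<\lambda^+$. If $\delta\in C_\beta$, then $\bar
h(\ell_\beta(\delta))=\langle z^n_\beta(\delta):n<\omega\rangle$ by $(*)_1$.
By the choice of the $z^{m(n,k)}_\beta$, the value of $\pi$ on this sequence
is at least $\min(C^n_\beta\setminus(\delta+1))$, for every $n$. The supremum
of these minima belongs to $C_\beta$. Hence
\begin{enumerate}
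\item[$(*)_3$] $\pi(\bar
h(\ell_\beta(\delta)))\geq\min(C_\beta\setminus(\delta+1))$ for all $\beta\in
S$ and $\delta\in C_\beta$.
\end{enumerate}
Let $K$ be the set of ordinals at which $h_0$ records the past of all the
generics:
\[K=\big\{\kappa<\lambda^+:(\forall i<\lambda)\big(h_0(\kappa+i+1)=\pi(\bar
h(e_\kappa(i)))\big)\big\}.\]

\begin{claim}
$K$ is unbounded in $\lambda^+$.
\end{claim}

\begin{proof}[Proof of the Claim]
Given $p_0\in\bbP_\omega$ and an ordinal below $\lambda^+$, choose an
increasing sequence $\langle p_k:k<\omega\rangle$ as follows. For $n\leq k$,
the condition $p_{k+1}\rest n$ decides $p_{k+1}(n)$ to be a function whose
domain exceeds the given ordinal and all domains decided at earlier steps.
(Treat $n=k,k-1,\ldots,0$ in this order.) The unions $h^*_n$ of the functions
decided at the coordinates $n$ have a common domain $\kappa$, of cofinality
$\omega$. By induction on $n$, setting $q(n)=h^*_n\conc\langle0\rangle$
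defines an upper bound $q$ of the $p_k$. It decides $\bar h(a)$ for all
$a\leq\kappa$.

Now extend $q(0)$ to the domain $\kappa+\lambda$. At the points $\kappa+i+1$
put the values required for $\kappa\in K$. At $\kappa+\delta$, for limit
$\delta$, put $z^0_{\kappa+\lambda}(\delta)$. This is a condition, because
$\ell_{\kappa+\lambda}(\delta)=\kappa+\delta$ on a club.
\end{proof}

Call $M$ \emph{closed} if it is $n$--closed for all $n$. By $(*)_2$,
$M_{\beta,\delta}$ is closed for $\delta\in C_\beta$.

\begin{claim}\label{small}
If $M$ is closed and $\alpha\in M$, then $K\cap\alpha\subseteq M$.
\end{claim}

\begin{proof}[Proof of the Claim]
We use induction on $\alpha$, simultaneously for all $M$. For $\alpha\notin
S$, use (c) and the inductive hypothesis.

Let $\alpha\in S$. By (d),
$\delta_0=\min(C_\alpha)=\sup_n\min(C^n_\alpha)$ is at most $M\cap\lambda$.
So $M_{\alpha,\delta_0}\subseteq M$ by (a). Suppose towards a contradiction
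that $\kappa\in K\cap\alpha$ is not in $M_{\alpha,\delta_0}$. Then there are
consecutive members $\delta<\delta'$ of $C_\alpha$ with $\kappa\in
M_{\alpha,\delta'}\setminus M_{\alpha,\delta}$. By the inductive hypothesis
for the closed set $M_{\alpha,\delta}$, no member of this set is above
$\kappa$. Hence $\kappa\geq a$, where
$a=\sup(M_{\alpha,\delta})=\ell_\alpha(\delta)$.

By $(*)_2$ we have $a\in M_{\alpha,\delta'}$. So by (a), $a=e_\kappa(i)$ for
some $i<\delta'$. Since $\kappa\in K$, clause (b) gives $\pi(\bar
h(a))=h_0(\kappa+i+1)<\delta'$. This contradicts $(*)_3$.
\end{proof}

Every $\alpha<\lambda^+$ belongs to some closed set $M_{\beta,\delta}$, so
$|K\cap\alpha|<\lambda$ by Claim \ref{small}. Thus $K$ is a cofinal subset of
$(\lambda^+)^{\bV}$ of order type at most $\lambda$.
\end{proof}

\begin{conclusion}\label{equiv}
For every uncountable $\lambda=\lambda^{<\lambda}$ and every normal filter
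$D$ on $\lambda$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Dl(D)$.
\item[(b)] Every $\lambda$--support iteration of forcings loosely proper over
$D$ is $\lambda$--proper.
\item[(c)] $\lambda^+$ is preserved by every full support iteration of length
$\omega$ whose iterands are $({<}\lambda)$--complete and semi--purely proper
over $\langle{}^\delta\lambda:\delta<\lambda\rangle,D$, with pure orders
equal to $\leq$.
\end{enumerate}
\end{conclusion}

\begin{proof}
Theorem \ref{main} gives (a)$\Rightarrow$(b). Observation \ref{obs}(1) and
(F3) give (b)$\Rightarrow$(c). If (a) fails, then so does (c), by Lemma
\ref{evasive}, Proposition \ref{unif} and Theorem \ref{collapse}.
\end{proof}

Thus (b) holds for every $D$ when $\lambda$ is strongly inaccessible: take
$\cA_\delta={}^\delta2$. For the club filter, it holds at every successor
$\lambda=\lambda^{<\lambda}>\omega_1$, since $\diamondsuit_\lambda$ holds
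there by Shelah \cite{Sh:922}. For the club filter on $\omega_1$, under CH,
it is equivalent to $\diamondsuit$. Indeed, by Kunen's theorem
\cite[Theorem II.7.14]{Ku80}, countably many guesses can be reduced to one.

\section{Do small indexing sets help?}
The indexing sets in Conclusion \ref{equiv}(c) may have size $\lambda$, while
\cite{RoSh:942} asks for size less than $\lambda$. We show that this
restriction does not save the iteration theorem. In this section
$\lambda=\omega_1$ and $D$ is the club filter.

\begin{theorem}\label{con}
It is consistent with ZFC $+$ CH that there is an evasive predictor with all
$Y_\delta$ countable.
\end{theorem}

\begin{proof}
Assume GCH. For a limit $\delta<\omega_1$, a \emph{palette on $\delta$} is a
countable set $\Pi\subseteq{}^\delta\omega\times\omega$ such that $m=m'$
whenever $(y,m),(y',m')\in\Pi$ and $y,y'$ agree on a final segment of
$\delta$. A sequence $s\in{}^\delta\omega$ \emph{has colour $m$} if it agrees
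on a final segment with some $y$ such that $(y,m)\in\Pi$.

We define a countable support iteration
$\langle\bbP_\xi,\name{\bbQ}_\xi:\xi<\omega_2\rangle$. The forcing $\bbQ_0$
adds a sequence $\langle\Pi_\delta:\delta<\omega_1\rangle$ by countable
initial segments. Here $\Pi_\delta$ is a palette on $\delta$ for limit
$\delta$, and is empty otherwise. For $\xi>0$, a bookkeeping device provides
$g_\xi:\omega_1\to\omega$ in $\bV[G_\xi]$.

\noindent{\bf A condition} in $\bbQ_\xi$ is a pair $(s,c)$, where
$s\in{}^{<\omega_1}\omega$ and $c\subseteq\dom(s)$ is a closed subset of
$\omega_1$ consisting of limit ordinals. For each $\delta\in c$ we require
that $s\rest\delta$ has colour $s(\delta)$ in $\Pi_\delta$ and that
$s(\delta)\neq g_\xi(\delta)$.

\noindent{\bf The order} is given by $(s,c)\leq(s',c')$ iff $s\subseteq s'$
and $c=c'\cap\dom(s)$.

We call $s$ the \emph{string} of the condition. We can always \emph{jump} by
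a countable sequence $y$, that is, pass to $(s\conc y,c)$. Let $z_\xi$ and
$C_\xi$ be the unions of the first and of the second components of the
members of $G(\xi)$.

We prove by induction on $\zeta\leq\omega_2$ that $\bbP_\zeta$ adds no
$\omega$--sequence of ordinals. Fix $\zeta\geq1$ and assume this below
$\zeta$.

Let $1\leq\vare\leq\zeta$. A \emph{system in $\bbP_\vare$} consists of a
finite set $u\subseteq[1,\vare)$ of \emph{active} coordinates, a non-empty
finite set $A$ of functions with domain $u$, and conditions
$p_a\in\bbP_\vare$ for $a\in A$, such that:
\begin{itemize}
\item if $\xi\leq\vare$ and $a\rest\xi=b\rest\xi$, then
$p_a\rest\xi=p_b\rest\xi$;
\item for $\xi\in u$, all the conditions $p_a\rest\xi$ decide the length of
the string of $p_a(\xi)$, and this length does not depend on $a$.
\end{itemize}
A system $\bar q$ with the same $u$ and $A$ is a \emph{uniform extension} of
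$\bar p$ if $q_a\geq p_a$ for all $a$, and for each $\xi\in u$ there is
$y_\xi\in\bV$ such that every $q_a\rest\xi$ forces the string of $q_a(\xi)$
to be the string of $p_a(\xi)$ followed by $y_\xi$.

\begin{claim}\label{dense}
For each dense open $O\subseteq\bbP_\vare$, every system has a uniform
extension with all members in $O$.
\end{claim}

\begin{proof}[Proof of the Claim]
It is enough to put one member $p_a$ into $O$ at a time. Take $r\geq p_a$ in
$O$ such that $r\rest\xi$ decides the string of $r(\xi)$ for each $\xi\in u$.
This is possible by the inductive hypothesis, going through $u$ from the top
down. Let $y_\xi$ be the part by which this string extends that of
$p_a(\xi)$.

For $b\in A$, let $\Delta$ be the first coordinate at which $b$ differs from
$a$, with $\Delta=\vare$ if $b=a$. Let $q_b\rest\Delta=r\rest\Delta$. For
$\xi\geq\Delta$, let $q_b(\xi)$ be the jump of $p_b(\xi)$ by $y_\xi$ if
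$\xi\in u$, and let $q_b(\xi)=p_b(\xi)$ otherwise. Then $\bar q$ is a uniform
extension of $\bar p$, and $q_a=r$.
\end{proof}

A \emph{fusion over} a system $\bar p$, with data $u,A$, is a sequence of
systems $\bar p^n$ in $\bbP_{\vare_n}$, where
$\vare_0\leq\vare_1\leq\ldots\leq\zeta$. We have $\bar p^0=\bar p$ and
$u_0=u$. The system $\bar p^n$ has active set $u_n$ and is indexed by the
pairs $(a,t)$ with $a\in A$ and $t:u_n\to\{0,\ldots,n\}$. Such a pair is read
as the function $\xi\mapsto(a(\xi),t(\xi))$ on $u_n$, with $a(\xi)=0$ outside
$u$. The passage from $\bar p^n$ to $\bar p^{n+1}$ has three steps.
\begin{enumerate}
\item[$(\alpha)$] Form $u_{n+1}$ by adding at most one $\xi\in[1,\vare_n)$ to
$u_n$. Apply Claim \ref{dense} to the restriction of the system to $\xi$, so
that each member decides the length of its string at $\xi$. We arrange that
every non-zero coordinate in the support of any member of any $\bar p^n$ is
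eventually added.
\item[$(\beta)$] Pick $\alpha_n<\omega_1$ above all earlier $\alpha_m$, the
length of coordinate $0$, and the lengths of the strings at coordinates in
$u_{n+1}$. For $t:u_{n+1}\to\{0,\ldots,n+1\}$, take the member indexed by
$(a,\min(t,n)\rest u_n)$. At each $\xi\in u_{n+1}$, jump by zeros up to
length $\alpha_n$, and then by the single value $t(\xi)$. Index the result by
$(a,t)$. Extend the common coordinate $0$ to length $\alpha_n+1$.
\item[$(\gamma)$] Pass to any uniform extension in $\bbP_{\vare_{n+1}}$. We
call this step the \emph{$n$th task}.
\end{enumerate}
Put $\vare=\sup_n\vare_n$, $I=\bigcup_nu_n$ and $\delta=\sup_n\alpha_n$. For
$t\in{}^I\omega$, let $p^n_{a,t}$ be the member of $\bar p^n$ indexed by
$(a,\min(t,n)\rest u_n)$. These conditions increase with $n$, and
$p^n_{a,t}\rest\xi$ depends only on $a\rest\xi$ and $t\rest\xi$.

Let $\xi\in u_{n+1}$, with $n$ least. By uniformity, what is added to the
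string at $\xi$ from position $\alpha_n$ on depends only on $m=t(\xi)$.
Padding it with zeros below $\alpha_n$, we get a sequence
$y_{\xi,m}\in{}^\delta\omega$. It satisfies $y_{\xi,m}(\alpha_k)=m$ for all
large $k$. Hence $\{(y_{\xi,m},m):\xi\in I,\ m<\omega\}$ is a palette on
$\delta$. Let $r_0\in\bbQ_0$ be the union of the coordinates $0$ of the
systems, followed by this palette. Then:
\begin{enumerate}
\item[$(\boxplus)$] Suppose that $\xi\in I$, that $G_\xi$ contains $r_0$ and
all $p^n_{a,t}\rest\xi$, and that $t(\xi)\neq g_\xi(\delta)$. Let $(s^n,c^n)$
be the value of $p^n_{a,t}(\xi)$. Then these conditions have the
\emph{canonical bound}
\[\Big(\big(\textstyle\bigcup_ns^n\big)\conc\langle t(\xi)\rangle,\
\bigcup_nc^n\cup\{\delta\}\Big)\in\bbQ_\xi.\]
\end{enumerate}
Indeed, $\bigcup_ns^n$ agrees with $y_{\xi,t(\xi)}$ on a final segment, so
its colour is $t(\xi)$.

\begin{claim}\label{limit}
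Given a fusion over $\bar p$, there is a uniform extension $\bar q$ of $\bar
p$ in $\bbP_\vare$ such that each $q_a$ forces: ``$\delta\in C_\xi$ for all
$\xi\in I$, and there is $t\in{}^I\omega$ with $p^n_{a,t}\in G_\vare$ for all
$n$''.
\end{claim}

\begin{proof}[Proof of the Claim]
By recursion on $\xi$ we define the $q_a\rest\xi$, together with names for
the values of $t$ below $\xi$. We keep $q_a\rest\xi$ forcing that all
$p^n_{a,t}\rest\xi$ are in $G_\xi$; by (F2) this persists at limits. Start
with $q_a(0)=r_0$.

For $\xi\in I\setminus u$, let $t(\xi)$ name the least number different from
$g_\xi(\delta)$. For $\xi\in u$, first use Claim \ref{dense} to extend the
system built so far uniformly, so that each member decides $g_\xi(\delta)$.
Then let $t(\xi)$ be a fixed number different from the finitely many values
decided. In both cases let $q_a(\xi)$ name the canonical bound. At
coordinates $\xi\notin I\cup\{0\}$ nothing needs to be done.

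The earlier coordinates are strengthened only finitely many times. For
$\xi\in u$ the number $t(\xi)$ is fixed, so the part added to the string at
$\xi$ does not depend on $a$. Hence the extension is uniform.
\end{proof}

The sequence $t$ above is only a name. The next claim replaces it by a
sequence from the ground model.

\begin{claim}\label{ground}
Consider a fusion in $\bbP_\zeta$ over a one-element system $\{p\}$ with no
active coordinates. There are $t\in{}^I\omega\cap\bV$ and $q\in\bbP_\zeta$
such that $q(0)\geq r_0$ and $q\forces p^n_t\in G_\zeta$ for all $n$.
\end{claim}

\begin{proof}[Proof of the Claim]
Say that $q\in\bbP_\vare$ \emph{follows} $t\in{}^{I\cap\vare}\omega$ if
$q(0)\geq r_0$ and $q\forces p^n_t\rest\vare\in G_\vare$ for all $n$. We
prove by induction on $\vare\leq\zeta$:
\begin{enumerate}
\item[$(\boxtimes)_\vare$] Suppose $1\leq\xi\leq\vare$ and $\bar r$ is a
system in $\bbP_\xi$ all of whose members follow $t$. Then there are
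$t'\supseteq t$ with domain $I\cap\vare$ and a uniform extension of $\bar r$
in $\bbP_\vare$ all of whose members follow $t'$.
\end{enumerate}
The claim is the case $\xi=1$, $\vare=\zeta$, $\bar r=\{r_0\}$. We may assume
$\xi<\vare$.

Let $\vare=\vare'+1$. Apply $(\boxtimes)_{\vare'}$. If $\vare'\notin I$, we
are done. Otherwise use Claim \ref{dense} to make all members decide
$g_{\vare'}(\delta)$. Choose $t'(\vare')$ different from the finitely many
values decided, and append the canonical bound given by $(\boxplus)$.

Let $\vare$ be a limit. If $I\cap\vare$ is bounded in $\vare$, the inductive
hypothesis suffices. Otherwise choose $\xi=\vare_0<\vare_1<\ldots$ with
supremum $\vare$, and run a second fusion, over $\bar r$. Its $n$th task is
to apply $(\boxtimes)_{\vare_{n+1}}$ to the current system in
$\bbP_{\vare_n}$. In this way we get $t=t_0\subseteq t_1\subseteq\ldots$ such
that all members of the $n$th system follow $t_n$. Let $t'=\bigcup_nt_n$, and
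apply Claim \ref{limit} to the second fusion. Each member of the resulting
uniform extension of $\bar r$ forces that some member of the $n$th system is
in the generic filter, for every $n$. So it forces $p^k_{t'}\rest\vare_n\in
G_{\vare_n}$ for all $k,n$. By (F2) it follows $t'$.
\end{proof}

Now let $p\in\bbP_\zeta$ and let $\tau_n$, for $n<\omega$, name ordinals. Run
a fusion over $\{p\}$ whose $n$th task makes all members decide $\tau_n$. The
condition given by Claim \ref{ground} forces $p\in G_\zeta$ and decides all
$\tau_n$. This completes the induction. In particular, $\omega_1$ and CH are
preserved.

Next we justify the bookkeeping. In the fusion just used, let the $n$th task
also decide the values at the active coordinates of all members of the
earlier systems. For $t,q$ as in Claim \ref{ground} and $\xi\in I$, the
decided values of the $p^n_t(\xi)$ have a union $(s_\xi,c_\xi)\in\bV$. Then
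$q$ forces the statement
\begin{center}
``$r_0\in G(0)$, and $z_\xi\rest\delta=s_\xi$, $C_\xi\cap\delta=c_\xi$ for
all $\xi\in I$''.
\end{center}
By induction on the coordinates and (F2), this statement implies that all
$p^n_t$, and hence $p$, are in $G_\zeta$. For $\zeta<\omega_2$ there are only
$\aleph_1$ such statements. So the Boolean completion of $\bbP_\zeta$ has a
dense subset of size $\aleph_1$, and there are essentially only $\aleph_2$
$\bbP_\zeta$--names for functions from $\omega_1$ to $\omega$. Direct limits
are taken at cofinality $\omega_1$, so $\bbP_{\omega_2}$ is $\aleph_2$--cc
\cite[Theorem 16.30]{J}. We can therefore arrange that every
$g:\omega_1\to\omega$ of the final model is some $g_\xi$.

Work in the final model. Each $C_\xi$ is closed. It is unbounded by Claim
\ref{limit}, since we may make $\xi$ active and take $\alpha_0$ as large as
we like. Enumerate ${}^{<\omega_1}\omega=\{a_i:i<\omega_1\}$. Let $Y_\delta$
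consist of the zero sequence of length $\delta$ and all sequences
\[a_i\cup y\rest[\lh(a_i),\delta),\qquad\text{where }i<\delta,\
\lh(a_i)<\delta\text{ and }(y,m)\in\Pi_\delta\text{ for some }m.\]
This set is countable. Let $F(\eta)$ be the colour of $\eta$ if it has one,
and $0$ otherwise. For club many $\delta$, all proper initial segments of
$z_\xi\rest\delta$ are among the $a_i$ with $i<\delta$. If such a $\delta$ is
in $C_\xi$, then $z_\xi\rest\delta\in Y_\delta$ and
$F(z_\xi\rest\delta)=z_\xi(\delta)\neq g_\xi(\delta)$. So each
$g:\omega_1\to\omega$ is avoided on a club by a predicted function with
values in $\omega$.

Finally, let
$\cA_\delta\subseteq\{y^\delta_k:k<\omega\}\subseteq{}^\omega\omega_1$. For
each $k$ choose a predicted $z^k$ such that $z^k(\delta)\neq y^\delta_k(k)$
on a club. Then $\langle z^k(\delta):k<\omega\rangle\notin\cA_\delta$ on a
club. So $(\bar Y,F)$ is evasive.
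\end{proof}

\begin{conclusion}\label{literal}
It is consistent with ZFC $+$ CH that $\omega_2$ is collapsed by a full
support iteration of length $\omega$ of $\sigma$--closed forcings, each of
which is $\omega_1$--semi--purely proper in the sense of \cite{RoSh:942} over
the club filter and one fixed sequence of countable indexing sets.
\end{conclusion}

\begin{proof}
Combine Theorem \ref{con}, Proposition \ref{unif} and Theorem \ref{collapse}.
\end{proof}

Our results leave the following questions open.

\begin{problem}
\begin{enumerate}
\item Can Conclusion \ref{literal} hold at a weakly inaccessible
$\lambda=\lambda^{<\lambda}$, with the club filter and $|Y_\delta|<\lambda$?
By Theorem \ref{main}, $\Dl_\lambda$ would have to fail.
\item Are all $\lambda$--support iterations of the tree forcing
$\bbQ^1_\lambda$ of \cite[Definition 3.1]{RoSh:942} $\lambda$--proper?
\end{enumerate}
\end{problem}

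\end{document}
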